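\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\We}{W_\Phi}
\newcommand{\Ws}{W^{\mathrm{sym}}}
\newcommand{\g}{\mathfrak g}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\abs}[1]{\vert #1\vert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\title{Delocalization without ballistic transport\\ for two-dimensional electric quantum walks}
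\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Almost every homogeneous electric field localizes a non-trivial shift-coin quantum walk on the line. We show that this fails in the plane, already for the Hadamard walk: it has no eigenvalues in any irrational field. For almost all fields it spreads at least diffusively, up to a logarithm, but has zero velocity, and for generic fields its spectrum is purely singular continuous. Among the two-dimensional split-step walks, those with a Dirac cone behave in the same way, whereas all those with a gap exhibit Anderson localization in weak Diophantine fields. Two of our results hold in every dimension. The first is a symmetry obstruction to point spectrum. The second says that a translation-invariant walk which transmits no state perfectly across a lattice hyperplane has zero velocity across it for almost all fields.
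\end{abstract}

\section{Introduction}

A quantum walk is the discrete-time unitary evolution of a particle with an internal degree of freedom on a lattice. If it is translation invariant, it typically spreads ballistically \cite{GJS,AVWW}. One of the simplest ways to alter this is to apply after each step a phase $e^{i\Phi\cdot x}$ that is linear in the position. This is the discrete form of a homogeneous electric field \cite{ewalks,gauge}, and it has been realized with single atoms \cite{Genske}. The basic question about these \emph{electric walks} is whether a typical field brings the particle to a halt.

For shift-coin walks on the line the answer is yes. Rational fields give revivals followed by ballistic motion, and very well approximable fields give singular continuous spectrum \cite{ewalks}, but Cedzich and Werner proved Anderson localization for almost all fields \cite{CW}. Kr\"uger had earlier obtained pure point spectrum for related skew-shift CMV matrices on the half-line \cite{Krueger}. Since then, Yang has shown that the spectrum is the whole circle for irrational fields \cite{Yang} and has announced localization for all Diophantine fields \cite{YangMag}. Exact velocities and propagation bounds in rational fields were found in \cite{ACSW,ACS}.

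Much less is known in two dimensions. The standard models there are the split-step walks, which alternate between horizontal and vertical steps and use a two-dimensional coin \cite{Kitagawa,DiFranco}. The best known one is the Hadamard walk. Bru et al.\ \cite{Bru}, who call it the alternate walk, simulated its motion in fields along the axes and diagonals. They observed that the conical points of its dispersion relation frustrate the trapping of the particle, and that trapping can be restored by using two different coins. Edge and Asb\'oth \cite{EA} found numerically that random phases make the Hadamard walk diffusive and localize generic split-step walks. They explained this by a topological transition of the same type as in the Chalker--Coddington model. In an irrational \emph{magnetic} field the Hadamard walk has singular continuous Cantor spectrum \cite{CFGW}, which is proved by a reduction to one dimension. An irrational electric field breaks all translation symmetries, so that no such reduction is available, and we are not aware of any rigorous result on the spectral type in this case.

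Here we determine exactly which split-step walks can be localized by an irrational electric field, see Table~\ref{tab}. The Hadamard walk is not among them. It has no eigenvalue for \emph{any} irrational field, however badly approximable. The reason is not a hidden ballistic channel: for almost all fields its velocity is zero, while about half of the probability travels at least a distance $\sqrt t/\log t$ in time $t$. Thus a deterministic walk, given by one fixed formula, is neither localized nor ballistic for Lebesgue-typical fields.

\begin{table}[h]
\centering
\begin{tabular}{c||c|c|c}
 & $\Z$, \ $\abs a<1$ & $\Z^2$, \ $0<\abs{a_1}=\abs{a_2}<1$ & $\Z^2$, \ $\abs{a_1}\ne\abs{a_2}$\\\hline
fields & almost all & all irrational & weak Diophantine\\\hline
spectrum & pure point & purely continuous & pure point\\\hline
propagation & Anderson & between $\sqrt t/\log t$ and $o(t)$ & Anderson and dynamical\\
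 & localization & for almost all fields & localization\\\hline
proof & \cite{CW} & Sections \ref{sec:pp}, \ref{sec:ball} & Section \ref{sec:loc}
\end{tabular}
\caption{Electric walks in one and two dimensions. The numbers $a$, $a_1$, $a_2$ are the upper left entries of the coins.}
\label{tab}
\end{table}

Our proofs do not use transfer matrices. The absence of eigenvalues comes from a count of states, which resembles the filling constraints of Lieb--Schultz--Mattis type \cite{LSM,WPVZ}. Those constraints exclude a symmetric gapped ground state, whereas ours excludes every single square-summable eigenfunction. The absence of ballistic transport comes from Herman's subharmonicity trick \cite{Herman}, which in the form of the Herman--Avila--Bochi formula also underlies \cite{CW}. We apply it in the field variable to a many-fermion amplitude. Both arguments work on $\Z^d$ for every $d$. Localization is proved with established tools, namely adiabatic decoupling as in \cite{Nenciu} and a Newton scheme as in \cite{DS}. A symmetry of the walk prevents all resonances of the quasi-energies, so that the scheme works for every gapped pair of coins under an explicit condition on the field.

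Section~\ref{sec:system} introduces the model, states the results and draws a consequence for quasi-periodic cocycles. Sections~\ref{sec:pp}, \ref{sec:ball} and \ref{sec:loc} contain the proofs.

\section{System}\label{sec:system}

\subsection{The physical model}

We work on $\ell_2(\Z^d)\otimes\CC^s$ and write $\psi(x)\in\CC^s$ for the value of a vector at the site $x$. The position operators are $Q=(Q_1,\dots,Q_d)$, and $T_n$ is the translation by $n\in\Z^d$. On $\R^d$ we use the maximum norm $\abs\cdot$. The projection onto the sites with $\abs x\le L$ is $\chi_L$. A \emph{walk} is a unitary $W$ that commutes with all $T_n$ and has finite range $r$, that is, its matrix elements between $x$ and $y$ vanish for $\abs{x-y}>r$. The \emph{electric walk} with field $\Phi\in\R^d$ is
\begin{equation}
 \We=FW,\qquad F=e^{i\Phi\cdot Q}.
\end{equation}
It satisfies
\begin{equation}\label{eq:cov}
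 \We T_n=e^{in\cdot\Phi}\,T_n\We .
\end{equation}
Put $\norm y_\pi=\dist(y,\pi\Z)$. We call $\Phi$ \emph{irrational} if $\Phi_1,\dots,\Phi_d,2\pi$ are rationally independent, or equivalently if $\norm{n\cdot\Phi}_\pi>0$ for all $n\ne0$.

Our main example has $d=s=2$. Let $e_\pm$ be the standard basis of $\CC^2$, and let $S_j$ be the conditional shift that moves the component $e_\pm$ by $\pm1$ in direction $j$. The \emph{split-step walk} with constant coins $C_1,C_2\in U(2)$ is
\begin{equation}\label{eq:split}
 W=C_2S_2C_1S_1,\qquad C_j=e^{i\eta_j}\begin{pmatrix}a_j&b_j\\-\bar b_j&\bar a_j\end{pmatrix}.
\end{equation}
The phases $\eta_j$ only rotate the spectrum, and we set them to zero in the proofs. In terms of the Pauli matrices, the \emph{Hadamard walk} has $C_1=C_2=(\sigma_1+\sigma_3)/\sqrt2$.

\subsection{Momentum space}

Let $\T=\R/2\pi\Z$. All integrals over tori are normalized. We use the Fourier transform $\hat\psi(k)=\sum_xe^{ik\cdot x}\psi(x)$, under which $Q_j=-i\partial_j$ and $F$ maps $\hat\psi(k)$ to $\hat\psi(k+\Phi)$. A translation-invariant operator $A$ becomes multiplication by a matrix $A(k)$, for instance $S_j(k)=e^{ik_j\sigma_3}$. If $B$ is translation invariant and unitary, then
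\begin{equation}\label{eq:conj}
 B^{-1}(FA)B=FA',\qquad A'(k)=B(k-\Phi)^{-1}A(k)B(k),
\end{equation}
and we say that $B$ \emph{conjugates} $A$ to $A'$. Similarly, $e^{i\kappa\cdot Q}(FA)e^{-i\kappa\cdot Q}$ is obtained from $FA$ by the momentum shift $A(k)\mapsto A(k+\kappa)$. The powers of the electric walk are
\begin{equation}\label{eq:At}
 \We^t=F^tA_t,\qquad A_t(k)=W(k-(t-1)\Phi)\cdots W(k-\Phi)W(k).
\end{equation}

Split-step walks have a symmetric normal form. Write $\abs{a_j}=\cos\theta_j$ with $\theta_j\in[0,\pi/2]$, and define the walk
\begin{equation}\label{eq:sym}
 \Ws(k)=e^{ik_1\sigma_3/2}\,e^{-i\theta_2\sigma_2}e^{ik_2\sigma_3}e^{i\theta_1\sigma_2}\,e^{ik_1\sigma_3/2}
 =\begin{pmatrix}e^{ik_1}\alpha&\beta\\-\bar\beta&e^{-ik_1}\bar\alpha\end{pmatrix},
\end{equation}
where
\begin{equation}\label{eq:ab}
\begin{aligned}
 \alpha(k_2)&=\cos\theta_1\cos\theta_2\,e^{ik_2}+\sin\theta_1\sin\theta_2\,e^{-ik_2},\\
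 \beta(k_2)&=\sin\theta_1\cos\theta_2\,e^{ik_2}-\cos\theta_1\sin\theta_2\,e^{-ik_2}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:normal}
Let $W$ be as in \eqref{eq:split}. For every $\Phi$ there is a unitary $G$ of range one such that $G^{-1}\We G$ equals $\Ws_\Phi$ up to a constant phase.
\end{lemma}

\begin{proof}
In Euler angles, $C_1$ and $C_2$ are $e^{i\theta_1\sigma_2}$ and $e^{-i\theta_2\sigma_2}$, multiplied on both sides by diagonal matrices in $SU(2)$. A constant conjugation and a momentum shift remove the diagonal factors and leave $e^{-i\theta_2\sigma_2}e^{ik_2\sigma_3}e^{i\theta_1\sigma_2}e^{ik_1\sigma_3}$. Now conjugate by $B(k)=\diag(e^{-ik_1},1)$ and then replace $k_1$ by $k_1+\Phi_1/2$. The result is
\[
 e^{-i\Phi_1/2}\,e^{-i\Phi_1\sigma_3/4}\,\Ws(k)\,e^{i\Phi_1\sigma_3/4},
\]
and one more constant conjugation gives the claim. Among these operations only $B$ changes the position, and it does so by at most one site.
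\end{proof}

The range of $\frac12\tr\Ws(k)$ is $[-\cos(\theta_1-\theta_2),\cos(\theta_1-\theta_2)]$. So the two bands of $W$ are separated by gaps if $\abs{a_1}\ne\abs{a_2}$. They touch in Dirac cones if $0<\abs{a_1}=\abs{a_2}<1$. In the two remaining cases $\Ws(k)=e^{i(k_1\pm k_2)\sigma_3}$ is a pure shift, which is ballistic and has absolutely continuous spectrum in every field.

\subsection{The main results}

\begin{theorem}\label{thm:main}
Let $W$ be the split-step walk \eqref{eq:split}. If $0<\abs{a_1}=\abs{a_2}<1$, as for the Hadamard walk, then:
\begin{enumerate}
\item[(i)] for all irrational fields, $\We$ has no eigenvalues;
\item[(ii)] for almost all fields and all unit vectors $\psi$,
\[
 \liminf_{t\to\infty}\ \frac1t\sum_{u=0}^{t-1}\ \sum_{\abs x>\sqrt t/\log t}\norm{(\We^u\psi)(x)}^2\ge\frac12;
\]
\item[(iii)] for almost all fields, $\norm{Q_j\We^t\psi}=o(t)$ for $j=1,2$ and all $\psi$ in the domain of $Q_j$;
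\item[(iv)] for a dense $G_\delta$ set of fields, the spectrum of $\We$ is purely singular continuous.
\end{enumerate}
If $\abs{a_1}\ne\abs{a_2}$, then there is $\varepsilon>0$, depending only on $\abs{a_1}$ and $\abs{a_2}$, such that:
\begin{enumerate}
\item[(v)] for all fields with $0<\abs\Phi<\varepsilon$ and
\begin{equation}\label{eq:DC}
 \norm{n\cdot\Phi}_\pi\ge\abs\Phi^2\abs n^{-3}\qquad\text{for all }n\in\Z^2\setminus\{0\},
\end{equation}
$\We$ has an orthonormal basis of exponentially decaying eigenfunctions. Moreover, there are $K,c>0$ such that the matrix elements of $\We^t$ between $x$ and $y$ are bounded by $Ke^{-c\abs{x-y}}$ for all $t,x,y$. The fields satisfying \eqref{eq:DC} have Lebesgue density one at $\Phi=0$.
\end{enumerate}
\end{theorem}

In particular, the following are equivalent for a split-step walk: $\We$ has an eigenvalue for some irrational field; $\We$ exhibits Anderson localization for a set of fields of positive measure; $\abs{a_1}\ne\abs{a_2}$.

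Parts (i)--(iii) follow from two general theorems, for which we need some terminology.

\begin{definition}
Let $W$ be a walk on $\ell_2(\Z^d)\otimes\CC^s$.
\begin{enumerate}
\item $W$ is \emph{bipartite} if it anticommutes with $\Gamma=(-1)^{m\cdot Q}$ for some $m\in\Z^d$.
\item $W$ has an \emph{odd time reversal} if there is an antiunitary $\vartheta$ on $\CC^s$ with $\vartheta^2=-1$ such that $(\Theta_0\psi)(x)=\vartheta\psi(x)$ satisfies $\Theta_0W\Theta_0^{-1}=W^{-1}$.
\item $W$ \emph{reflects in direction $j$} if no non-zero vector supported in one of the half-spaces $\{x_j\le0\}$, $\{x_j>0\}$ is mapped by $W$ to a vector supported in the other.
\end{enumerate}
\end{definition}

For an integer $L\ge1$ let
\[
 \gamma_L=\min\{\norm{n\cdot\Phi}_\pi:0<\abs n\le2L\}.
\]

\begin{theorem}\label{thm:kramers}
Let $W$ be a bipartite walk on $\ell_2(\Z^d)\otimes\CC^s$ with an odd time reversal, and let $\Phi$ be irrational. If $s$ is not divisible by $4$, then the spectrum of $\We$ is not pure point. If $s=2$, then $\We$ has no eigenvalues, and for all unit vectors $\psi$ and all integers $L,t\ge1$
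\begin{equation}\label{eq:escape}
 \frac1t\sum_{u=0}^{t-1}\norm{\chi_L\We^u\psi}^2\le\frac12+\frac{\pi}{\gamma_Lt}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:velocity}
Let $W$ be a walk on $\ell_2(\Z^d)\otimes\CC^s$ that reflects in direction $1$. For every choice of $\Phi_2,\dots,\Phi_d$ and almost every $\Phi_1$,
\[
 \lim_{t\to\infty}\frac1t\norm{Q_1\We^t\psi}=0\qquad\text{for all $\psi$ in the domain of $Q_1$.}
\]
\end{theorem}

\begin{remark}~
\begin{enumerate}
\item If $\norm{n\cdot\Phi}_\pi\ge c\abs n^{-2}$, as for $\Phi=\pi(2^{1/3},2^{2/3})$, then \eqref{eq:escape} gives diffusive spreading without a logarithm: for large $t$, at least a quarter of the time-averaged probability lies beyond a distance $c'\sqrt t$.
\item Theorem~\ref{thm:kramers} has examples with $s=2$ in every dimension. Take unit vectors $v_j\in\R^3$ and $w_j=e^{ik_jv_j\cdot\sigma}$. Then $W=w_1\cdots w_{d-1}w_dw_{d-1}\cdots w_1$ satisfies the hypotheses, by the computation in Section~\ref{sec:apply}.
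\item Theorem~\ref{thm:velocity} needs no symmetry and no smallness. Some hypothesis is necessary, since a conditional shift is ballistic in every field.
\item Some questions remain open. We do not know whether the continuous spectrum in (i) is singular for almost all fields, nor where the true rate of spreading lies between (ii) and (iii). Part (v) makes no claim about strong fields.
\end{enumerate}
\end{remark}

The ideas behind the two general theorems are as follows.
\begin{enumerate}
\item By \eqref{eq:cov}, the translates of one eigenfunction form an orthonormal Wannier--Stark ladder, which uses up one state per site. Bipartiteness doubles the number of ladders and Kramers degeneracy doubles it again. A two-dimensional coin has no room for four ladders. The same count on a finite box gives \eqref{eq:escape}.
\item Fill a half-space with fermions. The amplitude for this state to return after $t$ steps is, up to a monomial, a polynomial in $e^{i\Phi_1}$ whose constant term is explicit. On average over $\Phi_1$ it therefore decays at most exponentially in $t$, per unit area of the interface. A non-zero velocity would make it decay faster than any exponential.
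\end{enumerate}

\subsection{Implications for related models}

By \eqref{eq:At}, an electric walk on $\Z^d$ is a quasi-periodic cocycle over a rotation of $\T^d$. It also describes an $s$-level system that is kicked quasi-periodically. The eigenfunctions of $\We$ are then the quasi-energy states of \cite{BJL}, whose existence is the starting point for the classification of driven systems in \cite{LCC}. The velocity is the degree of the cocycle \cite{Fraczek,Krikorian}, or in physical terms the rate at which photons are exchanged with a drive \cite{MRH}. The usual obstructions to measurable reducibility in compact groups are a non-zero degree \cite{Fraczek} and Liouville-type resonances \cite{Eliasson}. The Hadamard walk gives an explicit example with a different obstruction.

\begin{corollary}
Let $W(k)=e^{ik_2\sigma_1}e^{ik_1\sigma_3}$. For every irrational $\Phi$ and every $\abs z=1$, the equation $W(k)f(k)=zf(k-\Phi)$ has no measurable solution $f:\T^2\to\CC^2$ other than zero. In particular, this $SU(2)$ cocycle is not measurably conjugate to a constant over any minimal rotation of $\T^2$. Nevertheless, its degree vanishes for almost every $\Phi$, that is, $\norm{\nabla A_t}_{L^2}=o(t)$.
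\end{corollary}

\begin{proof}
$W(k)$ is the symbol of the Hadamard walk. The norm of a solution $f$ is invariant under the rotation and hence constant. So a non-zero solution would be an eigenfunction of $\We$, which Theorem~\ref{thm:main}(i) excludes. The last claim is Theorem~\ref{thm:main}(iii) for $\psi=\delta_0\otimes e_\pm$.
\end{proof}

\section{The absence of point spectrum}\label{sec:pp}

\subsection{Counting Wannier--Stark ladders}

Let $W$ and $\Phi$ be as in Theorem~\ref{thm:kramers} and put $U=\We$. For a Borel subset $I$ of the unit circle let $\mathcal H_I$ be the corresponding spectral subspace of $U$.

\begin{lemma}\label{lem:sym}
We have $T_n\mathcal H_I=\mathcal H_{e^{in\cdot\Phi}I}$ and $\Gamma\mathcal H_I=\mathcal H_{-I}$. The antiunitary $\Theta=F\Theta_0$ satisfies $\Theta^2=-1$ and $\Theta\mathcal H_I=\mathcal H_I$, and $\psi\perp\Theta\psi$ for all $\psi$.
\end{lemma}

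\begin{proof}
The first two identities follow from \eqref{eq:cov} and $U\Gamma=-\Gamma U$. Since $\Theta_0$ is antilinear and acts site by site, $\Theta_0F\Theta_0^{-1}=F^{-1}$. Hence $\Theta^2=\Theta_0^2=-1$ and
\[
 \Theta U\Theta^{-1}=F\,F^{-1}W^{-1}\,F^{-1}=U^{-1}.
\]
By antilinearity $\Theta f(U)\Theta^{-1}=f(U)^*$ for Laurent polynomials $f$, and therefore for bounded Borel functions. So $\Theta$ commutes with the spectral projections. Finally $\langle\psi,\Theta\psi\rangle=\langle\Theta^2\psi,\Theta\psi\rangle=-\langle\psi,\Theta\psi\rangle$, which is Kramers' argument.
\end{proof}

Bessel's inequality, summed over the $s$ basis vectors at the origin, shows that every orthonormal family $(\phi_i)$ satisfies
\begin{equation}\label{eq:bessel}
 \sum_i\norm{\phi_i(0)}^2\le s,
\end{equation}
with equality if the family is complete.

\begin{proof}[Proof of the spectral statements in Theorem~\ref{thm:kramers}]
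As $\Phi$ is irrational, the numbers $\pm e^{in\cdot\Phi}$, $n\in\Z^d$, are all distinct. They form a group, which acts freely on the set of eigenvalues. Choose one eigenvalue from each orbit, and an orthonormal basis of each chosen eigenspace. Let $(\psi_l)$ be the list of all these vectors and $\nu$ their number. By Lemma~\ref{lem:sym}, the vectors $T_n\psi_l$ and $T_n\Gamma\psi_l$ form an orthonormal basis of the pure point subspace. Since $\sum_n\norm{(T_n\psi)(0)}^2=\norm\psi^2$, inequality \eqref{eq:bessel} reads
\begin{equation}\label{eq:count}
 2\nu\le s,
\end{equation}
with equality if the spectrum is pure point. In particular, the eigenspaces have finite dimension. Each of them carries the antiunitary $\Theta$ with $\Theta^2=-1$ and so has even dimension. Thus $\nu$ is even. Pure point spectrum therefore forces $s\in4\Z$, and $s=2$ forces $\nu=0$.
\end{proof}

\subsection{Escape from finite boxes}

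The count also applies to vectors whose quasi-energy is only approximately sharp.

\begin{proposition}\label{prop:half}
Let $s=2$ and let $I$ be an open arc of length $\gamma_L$. Then $\norm{\chi_L\psi}^2\le\frac12\norm\psi^2$ for all $\psi\in\mathcal H_I$.
\end{proposition}

\begin{proof}
Let $\norm\psi=1$. By the definition of $\gamma_L$, and because $\gamma_L\le\pi/2$, the arcs $\pm e^{in\cdot\Phi}I$ with $\abs n\le L$ are pairwise disjoint. By Lemma~\ref{lem:sym} the vectors
\[
 T_n\psi,\quad T_n\Theta\psi,\quad T_n\Gamma\psi,\quad T_n\Gamma\Theta\psi\qquad(\abs n\le L)
\]
are therefore orthonormal. For a given $n$, the value of each of the four at the origin has norm $\norm{\psi(-n)}$. So \eqref{eq:bessel} gives $4\norm{\chi_L\psi}^2\le2$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:escape}]
Let $g$ be the function on $\T$ that is proportional to $\cos(\pi\xi/\gamma_L)$ for $\abs\xi<\gamma_L/2$, vanishes elsewhere, and has $L^2$ norm one. Its Fourier coefficients $g_m$ are summable, and
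\[
 \sum_m\abs{g_m}^2=1,\qquad\sum_mm^2\abs{g_m}^2=\int\abs{g'}^2=\frac{\pi^2}{\gamma_L^2}.
\]
The vector $\psi_\xi=\sum_mg_me^{-im\xi}U^m\psi$ belongs to the spectral subspace of the open arc of length $\gamma_L$ centred at $e^{i\xi}$. Put $p(m)=\norm{\chi_LU^m\psi}^2\in[0,1]$. Parseval's identity and Proposition~\ref{prop:half} give
\[
 \sum_m\abs{g_m}^2p(m)=\int\norm{\chi_L\psi_\xi}^2\,d\xi\le\frac12\int\norm{\psi_\xi}^2\,d\xi=\frac12 .
\]
Apply this to $U^u\psi$ and average over $0\le u<t$. The averages of $p(m+u)$ and of $p(u)$ differ by at most $\abs m/t$. Hence
\[
 \frac1t\sum_{u=0}^{t-1}p(u)\le\frac12+\frac1t\sum_m\abs m\abs{g_m}^2\le\frac12+\frac\pi{\gamma_Lt},
\]
where the last step is the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Application to split-step walks}\label{sec:apply}

\begin{proof}[Proof of Theorem~\ref{thm:main} (i) and (ii)]
By \eqref{eq:ab}, $\Ws(k)$ changes sign under $k_2\mapsto k_2+\pi$. So $\Ws$ anticommutes with $(-1)^{Q_2}$. Let $\vartheta v=i\sigma_2\bar v$. This map has square $-1$ and commutes with every matrix in $SU(2)$. Since $\Theta_0$ maps $\hat\psi(k)$ to $\vartheta\hat\psi(-k)$, the operator $\Theta_0\Ws\Theta_0^{-1}$ has symbol $\Ws(-k)$. For $\theta_1=\theta_2$ the product in \eqref{eq:sym} shows that $\Ws(-k)=\Ws(k)^{-1}$. Thus Theorem~\ref{thm:kramers} applies to $\Ws$, and (i) follows from Lemma~\ref{lem:normal}.

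For $n\ne0$, the set of $\Phi\in\T^2$ with $\norm{n\cdot\Phi}_\pi<\delta$ has measure at most $\delta$. The numbers $\abs n^{-2}(\log(2+\abs n))^{-3/2}$ are summable over $\Z^2\setminus\{0\}$. By the Borel--Cantelli lemma, for almost every $\Phi$ there is $c>0$ with
\[
 \gamma_L\ge cL^{-2}(\log L)^{-3/2}\qquad(L\ge2).
\]
For $L=\lceil\sqrt t/\log t\rceil+1$ this gives $\gamma_Lt\to\infty$. As $G$ has range one, $\norm{\chi_{L-1}G\phi}\le\norm{\chi_L\phi}$ for all $\phi$. So (ii) follows from \eqref{eq:escape}, applied to $\Ws$ and $G^{-1}\psi$.
\end{proof}

\begin{remark}
Irrationality cannot be dropped from (i). For $\Phi=(\Phi_1,0)$, the operator $\We$ is a direct integral over $k_2$ of one-dimensional electric walks with coins $C_2e^{ik_2\sigma_3}C_1\in SU(2)$. Only finitely many of these coins are diagonal. By \cite{CW}, a one-dimensional electric walk with a non-diagonal coin has pure point spectrum for almost all fields. So for almost every $\Phi_1$, almost every fibre is pure point. The derivation of \eqref{eq:count} did not use $\Theta$, and it shows that the eigenvalues of such a fibre form a single orbit $\pm ze^{i\Phi_1\Z}$. This orbit contains $\bar z$, because the antiunitary $\hat\psi(k)\mapsto\vartheta\hat\psi(k)$ commutes with the fibre. Hence $z^2\in\pm e^{i\Phi_1\Z}$. The eigenvalues of all these fibres thus lie in one countable set, and $\We$ has pure point spectrum.
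\end{remark}

\section{The absence of ballistic transport}\label{sec:ball}

In this section $W$ is a walk of range $r$ that reflects in direction $1$, and $U=\We$. We write $k=(k_1,k_\perp)$, and likewise for $Q$ and $\Phi$. The transverse field $\Phi_\perp$ is fixed.

\subsection{The velocity operator}

The following construction is standard, compare \cite{AVWW,Fraczek}. The operator $J=U^{-1}Q_1U-Q_1$ is bounded, self-adjoint and translation invariant, with symbol $-iW^{-1}\partial_1W$. By telescoping and by \eqref{eq:At},
\begin{equation}\label{eq:Vt}
 \frac1tU^{-t}Q_1U^t=\frac{Q_1}t+V_t,\qquad V_t=\frac1t\sum_{u=0}^{t-1}U^{-u}JU^u=-\frac itA_t^{-1}\partial_1A_t .
\end{equation}
On symbols, $X\mapsto U^{-1}XU$ is the map $X(k)\mapsto W(k)^{-1}X(k-\Phi)W(k)$, which is unitary on $L^2(\T^d;\CC^{s\times s})$ with the Hilbert--Schmidt norm. By the mean ergodic theorem, $V_t$ converges in this space to a Hermitian symbol $V$. Since the operator norms of the $V_t$ are at most $\norm J$, the operator $V$ is bounded and $V_t\to V$ strongly.

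It follows that $\norm{Q_1U^t\psi}/t\to\norm{V\psi}$ on the domain of $Q_1$. So we have to prove $V=0$. The set of fields with $V=0$ is measurable, since $\norm V_{L^2}$ is a limit of continuous functions of $\Phi$. Moreover, convergence of self-adjoint operators on a common core implies strong convergence of all bounded continuous functions of them \cite[Theorems VIII.20 and VIII.25]{RS}. Thus
\begin{equation}\label{eq:weak}
 \norm{f(Q_1/t)U^t\psi}\to\norm{f(V)\psi}
\end{equation}
for all $\psi$ and all bounded continuous $f$.

\subsection{Finite unitary restrictions and a determinant estimate}

Let $N\ge2r$ and
\[
 \Lambda_N=\{x\in\Z^d:-N<x_1\le N,\ 0<x_j\le N\text{ for }j\ge2\}.
\]
Given $\kappa=(\kappa_2,\dots,\kappa_d)$, let $W$ act on the functions that have period $2N$ in $x_1$ and acquire the factor $e^{-iN\kappa_j}$ when $x_j$ increases by $N$. This defines a unitary $W_N$ on $\ell_2(\Lambda_N)\otimes\CC^s$. If both $\psi$ and $W\psi$ are supported in $\Lambda_N$, then $W_N\psi=W\psi$. Put
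\[
 U_N=e^{i\Phi\cdot Q}W_N,
\]
where $Q$ is the position in $\Lambda_N$. Let $P$ project onto the sites of $\Lambda_N$ with $x_1\le0$. We study
\begin{equation}
 \lambda_{t,N}(\Phi_1)=-\frac1{tN^{d-1}}\log\abs{\det(PU_N^tP)}^2\in[0,\infty],
\end{equation}
where determinants of compressions are taken on the range of the projection. This determinant is the return amplitude of a fermionic domain wall.

\begin{proposition}\label{prop:herman}
There are a constant $K<\infty$ and, for each $N$, a choice of $\kappa$ independent of $t$ and $\Phi$, such that
\[
 \int_\T\lambda_{t,N}(\Phi_1)\,d\Phi_1\le K\qquad\text{for all }t\ge1,\ N\ge2r.
\]
\end{proposition}

\begin{proof}
We first consider one step. A Fourier transform in the transverse directions turns $W$ into a family of one-dimensional walks $W(\cdot,k_\perp)$. Let $M_+(k_\perp)$ be the block of this walk that leads from the sites in $(-r,0]$ to those in $(0,r]$, and let $M_-(k_\perp)$ be the block in the opposite direction. The two factors of
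\[
 D(k_\perp)=\det(1-M_+^*M_+)\det(1-M_-^*M_-)
\]
are trigonometric polynomials with values in $[0,1]$. Suppose that the first vanished identically. Then multiplication by the projection onto $\ker(1-M_+^*M_+)$ would be a non-zero operator. Any $\psi\ne0$ in its range is supported in $\{x_1\le0\}$, and $W\psi$ has its full norm in $\{x_1>0\}$. This is excluded because $W$ reflects. The same applies to the second factor. So $D$ is a non-zero trigonometric polynomial, and therefore $K=-\int\log D$ is finite. (For $d=1$, $D$ is just a positive number.)

The operator $W_N$ is the direct sum of the walks $W(\cdot,k_\perp)$ on a ring of $2N$ sites, where $k_\perp$ runs through the $N^{d-1}$ points of $\kappa+\frac{2\pi}N\Z^{d-1}$ in $\T^{d-1}$. The ring has two interfaces. As $N\ge2r$, the block $(1-P)W_NP$ consists on each ring of one copy of $M_+$ and one of $M_-$, with orthogonal domains and orthogonal ranges. Hence
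\[
 \abs{\det(PW_NP)}^2=\det\big(P-PW_N^*(1-P)W_NP\big)=\prod_{k_\perp}D(k_\perp).
\]
The logarithm of the right side has average $-KN^{d-1}$ over $\kappa$. We choose $\kappa$ so that
\begin{equation}\label{eq:one}
 \log\abs{\det(PW_NP)}^2\ge-KN^{d-1}.
\end{equation}

Now write $U_N=w^{Q_1}Y$, where $w=e^{i\Phi_1}$ and $Y=e^{i\Phi_\perp\cdot Q_\perp}W_N$ does not depend on $w$. Let $m=\rank P$ and pass to the $m$-th exterior power. It has an orthonormal basis of wedge products of $m$ distinct standard basis vectors. On such a wedge product, $\wedge^m(w^{Q_1})$ acts as $w^q$, where $q$ is the sum of the first coordinates of the $m$ sites. The minimum $q_0$ of $q$ is attained at exactly one basis element, namely the wedge product $\Omega$ of all standard basis vectors in the range of $P$. Thus $w^{-q_0}\wedge^m(w^{Q_1})$ is a polynomial in $w$ whose value at $w=0$ is the projection onto $\Omega$. Consequently
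\[
 p(w)=w^{-tq_0}\det(PU_N^tP)=\big\langle\Omega,\big(w^{-q_0}\wedge^m\!(w^{Q_1})\,\wedge^m\!Y\big)^t\,\Omega\big\rangle
\]
is a polynomial with
\[
 \abs{p(0)}=\abs{\langle\Omega,\wedge^mY\,\Omega\rangle}^t=\abs{\det(PYP)}^t=\abs{\det(PW_NP)}^t.
\]
Jensen's inequality $\int\log\abs{p(e^{i\Phi_1})}\,d\Phi_1\ge\log\abs{p(0)}$ and \eqref{eq:one} finish the proof.
\end{proof}

\subsection{Excluding ballistic states}

For free fermions hopping on a chain without a field, the return amplitude of a domain wall is known to decay like a Gaussian in time \cite{VSDH}. We show that any non-zero velocity forces a decay faster than every exponential.

\begin{proposition}\label{prop:fast}
If $V\ne0$ at the field $\Phi$, then $\displaystyle\lim_{t\to\infty}\liminf_{N\to\infty}\lambda_{t,N}(\Phi_1)=\infty$.
\end{proposition}

\begin{proof}
The determinants of two complementary diagonal blocks of a unitary matrix have the same modulus. We may therefore exchange the roles of $P$ and $1-P$, and it suffices to treat the case that $V$ has positive spectrum. Choose $v>0$ such that the spectral projection of $V$ for $[2v,\infty)$ is non-zero. This projection is translation invariant, so it maps some unit vector at the origin to a vector $\phi_0\ne0$. We have $\norm{\hat\phi_0(k)}\le1$ almost everywhere. Put $c=\norm{\phi_0}$.

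Let $0<\epsilon\le c/6$. A Fej\'er mean of $\hat\phi_0$ gives a vector $\phi$, supported in some box $\abs x\le\rho$, with
\[
 \norm{\phi-\phi_0}\le\epsilon^2,\qquad\norm{\hat\phi(k)}\le1.
\]
By Parseval's identity the second property implies, for all $\psi$,
\begin{equation}\label{eq:frame}
 \sum_{x\in\Z^d}\abs{\langle\psi,T_x\phi\rangle}^2=\int\abs{\langle\hat\psi(k),\hat\phi(k)\rangle}^2\,dk\le\norm\psi^2 .
\end{equation}
Apply \eqref{eq:weak} to a continuous $f$ with values in $[0,1]$ that equals $1$ on $(-\infty,v]$ and $0$ on $[2v,\infty)$. Since $f(V)\phi_0=0$, we obtain for all large $t$
\begin{equation}\label{eq:gone}
 \norm{1_{\{Q_1\le vt\}}U^t\phi}\le2\epsilon^2 .
\end{equation}

Fix such a $t$, let $N>vt+\rho+rt$, and define
\[
 \mathcal X=\{x\in\Z^d:-vt\le x_1\le-\rho,\ \ \rho+rt<x_j\le N-\rho-rt\text{ for }j\ge2\}.
\]
For $x\in\mathcal X$ the vector $T_x\phi$ lies in the range of $P$, and its evolution under $U$ stays in $\Lambda_N$ up to time $t$. So it has the same evolution under $U_N$. With $R=PU_N^tP$, equations \eqref{eq:cov} and \eqref{eq:gone} give
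\[
 \norm{RT_x\phi}=\norm{1_{\{Q_1\le-x_1\}}U^t\phi}\le2\epsilon^2 .
\]
Let $\Pi$ be the spectral projection of $R^*R$, as an operator on the range of $P$, for the interval $[0,\epsilon^2]$. Then $\norm{(1-\Pi)T_x\phi}\le2\epsilon$, and therefore $\norm{\Pi T_x\phi}\ge c-\epsilon^2-2\epsilon\ge c/2$. Summing \eqref{eq:frame} over an orthonormal basis of the range of $\Pi$ yields
\[
 \rank\Pi\ge\sum_{x\in\mathcal X}\norm{\Pi T_x\phi}^2\ge\frac{c^2}4\,\#\mathcal X .
\]
All singular values of $R$ are at most $1$, and $\rank\Pi$ of them are at most $\epsilon$. Thus
\[
 \lambda_{t,N}(\Phi_1)\ge\frac{c^2}2\,\frac{\#\mathcal X}{tN^{d-1}}\,\log\frac1\epsilon .
\]
If first $N\to\infty$ and then $t\to\infty$, the right side tends to $\frac12c^2v\log(1/\epsilon)$. Since $c$ and $v$ do not depend on $\epsilon$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:velocity}]
By Proposition~\ref{prop:herman} and two applications of Fatou's lemma, the function $\liminf_t\liminf_N\lambda_{t,N}$ has integral at most $K$. It is therefore finite for almost every $\Phi_1$. For these fields $V=0$ by Proposition~\ref{prop:fast}.
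\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (iii)]
By \eqref{eq:sym}, only one component on each side can cross the hyperplane between $x_1=0$ and $x_1=1$ under $\Ws$. It does so with amplitude $\alpha(k_2)$ or $\bar\alpha(k_2)$. For $0<\theta_1=\theta_2<\pi/2$ we have $\abs\alpha^2=1-\sin^2(2\theta_1)\sin^2k_2<1$ almost everywhere. So $\Ws$ reflects in direction $1$. Since $[Q_1,G]$ is bounded, Theorem~\ref{thm:velocity} and Lemma~\ref{lem:normal} show that the velocity of $\We$ in direction $1$ vanishes for every $\Phi_2$ and almost every $\Phi_1$.

Next, $\We=U_2U_1$ with $U_j=e^{i\Phi_jQ_j}C_jS_j$. The operator $U_1$ has range one, and $U_1\We U_1^{-1}=U_1U_2=FC_1S_1C_2S_2$ is an electric split-step walk with the two directions exchanged. So the same statement holds in direction $2$, and Fubini's theorem gives (iii).
\end{proof}

\subsection{Revivals and singular continuous spectrum}

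In one dimension, an exact trace formula and the Cayley--Hamilton theorem produce revivals in rational fields \cite{ewalks}. We have no such formula here, but the vanishing of the velocity can replace it.

\begin{proof}[Proof of Theorem~\ref{thm:main} (iv)]
For $j\ge1$ let $\mathcal O_j$ be the set of fields for which there is $u\ge j$ with
\[
 \norm{(\We^u+1)\,\delta_0\otimes e_\pm}<1/j\qquad\text{for both signs.}
\]
This set is open, and we show that it is dense. Let $\Phi_2=2\pi p'/q'$ with $q'$ odd, and let $\Phi_1\in(0,2\pi)$ be such that the velocity in direction $1$ vanishes. By the previous proof such fields are dense in $\T^2$. Approximate $\Phi$ by $\Phi^{(q)}=(2\pi p/q,\Phi_2)$, where $q\to\infty$ runs through the odd primes larger than $q'$ and $0<p<q$. Put $t=qq'$.

At the field $\Phi^{(q)}$ we have $F^t=1$, so the $t$-th power of the electric walk is $A_t$. By cyclicity, $f(k)=\tr A_t(k)$ is invariant under the shift by $\Phi^{(q)}$. It is then invariant under the shift by $q'\Phi^{(q)}$, and hence under $k_1\mapsto k_1+2\pi/q$. Since $t$ is odd and $W(k)$ changes sign under $k_1\mapsto k_1+\pi$, so does $f$. Thus all Fourier modes of $f$ have $\abs{n_1}\ge q$, and
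\begin{equation}\label{eq:trace}
 \norm f_{L^2}\le\frac1q\norm{\partial_1f}_{L^2}\le\sqrt2\,q'\,\frac{\ell_t(\Phi^{(q)})}t,\qquad\text{where }\ \ell_t=\norm{\partial_1A_t}_{L^2}.
\end{equation}
By the product rule $\ell_t$ is subadditive in $t$, so that $\ell_t/t\le\ell_m/m+m\ell_1/t$ for every $m$. Each $\ell_m$ is continuous in the field, and $\ell_m(\Phi)/m\to0$ by \eqref{eq:Vt}. Therefore the right side of \eqref{eq:trace} tends to zero as $q\to\infty$. Since $A_t(k)\in SU(2)$, we have $A_t^2+1=fA_t$ and hence
\[
 \norm{(W_{\Phi^{(q)}}^{2t}+1)\,\delta_0\otimes e_\pm}=\norm f_{L^2}\to0 .
\]
So $\Phi^{(q)}\in\mathcal O_j$ for large $q$, which proves density.

Let $\Phi\in\bigcap_j\mathcal O_j$, and let $\mu$ be the spectral measure of $\delta_0\otimes e_+$ or of $\delta_0\otimes e_-$. There are $u_j\to\infty$ with $z^{u_j}\to-1$ in $L^2(\mu)$. Then $\int z^{u_j}d\mu_{ac}$ tends to minus the total mass of $\mu_{ac}$, and the Riemann--Lebesgue lemma gives $\mu_{ac}=0$. By \eqref{eq:cov} the spectral measures of all other basis vectors are rotations of these two. So the spectrum is singular. The irrational fields also form a dense $G_\delta$ set, and (i) completes the proof.
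\end{proof}

\section{Proof of Anderson localization}\label{sec:loc}

We now assume $\theta_1\ne\theta_2$ and conjugate $\Ws$ to a constant in the sense of \eqref{eq:conj}. All conjugations in this section are real-analytic maps $\T^2\to U(2)$.

Let $\varpi=(0,\pi)$, so that $\Ws(k+\varpi)=-\Ws(k)$. We keep track of this symmetry by means of the algebra automorphism
\[
 X^\sharp(k)=\sigma_1X(k+\varpi)\sigma_1 .
\]
A matrix function is \emph{even} if $X^\sharp=X$ and \emph{odd} if $X^\sharp=-X$. Let $\g_h$ be the real vector space of even, periodic, bounded holomorphic functions on $\{\abs{\operatorname{Im}k}<h\}$ that are skew-Hermitian for real $k$. We write $\norm\cdot_h$ for the supremum norm on this strip and $[X]$ for the mean over $\T^2$. If an even holomorphic function is unitary for real $k$ and close to $1$ on the strip, then its logarithm, defined by the power series, lies in $\g_h$. We use this fact repeatedly.

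\subsection{Adiabatic decoupling}

By \eqref{eq:ab}, $\abs\beta\ge\abs{\sin(\theta_1-\theta_2)}>0$. So $\cos\omega(k)=\operatorname{Re}(e^{ik_1}\alpha)$ defines a real-analytic function $\omega:\T^2\to(0,\pi)$, and $\omega(k+\varpi)=\pi-\omega(k)$. The eigenvalues of $\Ws(k)$ are $e^{\pm i\omega(k)}$. We have
\[
 e^{i\omega\sigma_3}=i\sigma_3e^{X_0},\qquad X_0=i(\omega-\pi/2)\sigma_3,
\]
where $i\sigma_3$ is odd and $X_0$ is even.

\begin{lemma}\label{lem:adiabatic}
For every $m\ge1$ there are $h,\varepsilon\in(0,1]$ and $K<\infty$, depending only on $m,\theta_1,\theta_2$, such that for $\abs\Phi<\varepsilon$ the walk $\Ws$ is conjugate to $i\sigma_3e^Xe^Y$, where $X,Y\in\g_h$, $X$ is diagonal, and
\[
 \norm{X-X_0}_h\le K\abs\Phi,\qquad\norm Y_h\le K\abs\Phi^m .
\]
\end{lemma}

\begin{proof}
The vector $(\beta,\,e^{i\omega}-e^{ik_1}\alpha)^T$ never vanishes and is an eigenvector of $\Ws(k)$ for $e^{i\omega(k)}$. Let $v(k)$ be its normalization. Then $v(k+\varpi)$ is an eigenvector of $\Ws(k)$ for $e^{-i\omega(k)}$. The matrix $B(k)$ with columns $v(k)$ and $v(k+\varpi)$ is therefore real-analytic and unitary, and $B(k+\varpi)=B(k)\sigma_1$. It conjugates $\Ws$ to the odd function
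\[
 B(k-\Phi)^{-1}B(k)\,e^{i\omega(k)\sigma_3}=i\sigma_3e^{X_0}\big(1+O(\abs\Phi)\big),
\]
where the estimate holds on a fixed strip. This is the case $m=1$.

Assume the statement for $m$ and put $\Delta=i\sigma_3e^X$. The ratio of the two diagonal entries of $\Delta$ is $e^{2i\omega}(1+O(\abs\Phi))$. After decreasing $h$ and $\varepsilon$, it is bounded away from $0$, $1$ and $\infty$ on the strip. Split $Y=Y_d+Y_o$ into its diagonal and off-diagonal parts, which both lie in $\g_h$. The pointwise equation
\[
 \Delta^{-1}Z\Delta-Z=Y_o
\]
has a unique off-diagonal solution $Z$, and $\norm Z_h=O(\abs\Phi^m)$. Since $\Delta$ is odd and is unitary for real $k$, uniqueness implies $Z\in\g_h$. By Cauchy's estimate, $Z(k-\Phi)-Z(k)=O(\abs\Phi^{m+1})$ on the strip of width $h/2$. There, using $2m\ge m+1$,
\begin{align*}
 e^{-Z(k-\Phi)}\Delta e^Ye^{Z(k)}&=\Delta\big(1-\Delta^{-1}Z\Delta+Y+Z+O(\abs\Phi^{m+1})\big)\\
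 &=i\sigma_3e^{X+Y_d}\big(1+O(\abs\Phi^{m+1})\big).
\end{align*}
The last factor is even and is unitary for real $k$. Taking its logarithm gives the statement for $m+1$.
\end{proof}

\subsection{Excluding resonances}

In a Newton scheme for cocycles the small divisors involve the ratio of the eigenvalues of the constant part, and this ratio usually changes from step to step. Here it cannot move. An odd constant unitary $E$ anticommutes with $\sigma_1$, so it is traceless and $E^2$ is a scalar. Hence
\[
 \mathcal A:\ Z\mapsto E^{-1}ZE
\]
is an isometric involution. In this subsection we assume
\begin{equation}\label{eq:DCgamma}
 \norm{n\cdot\Phi}_\pi\ge\gamma\abs n^{-3}\quad(n\ne0),\qquad0<\gamma\le1,
\end{equation}
and $K_0,K_1\ge1$ and $c_0>0$ denote absolute constants.

\begin{lemma}\label{lem:cohom}
Let $E$ be an odd constant unitary and $Y\in\g_h$ with $h\le1$. The equation
\[
 E^{-1}Z(k-\Phi)E-Z(k)=Y(k)-[Y]
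\]
has a unique solution with $[Z]=0$. For $0<\delta<h$ it lies in $\g_{h-\delta}$ and satisfies $\norm Z_{h-\delta}\le K_0\gamma^{-1}\delta^{-5}\norm Y_h$. If $E$ and $Y$ are diagonal, so is $Z$.
\end{lemma}

\begin{proof}
For $n\ne0$ the Fourier coefficients have to satisfy $(e^{-in\cdot\Phi}\mathcal A-1)Z_n=Y_n$. Since $\mathcal A^2=1$, this means
\[
 Z_n=\frac{e^{-in\cdot\Phi}\mathcal A+1}{e^{-2in\cdot\Phi}-1}\,Y_n,
 \qquad\text{so that}\qquad
 \norm{Z_n}\le\frac{\pi\abs n^3}{2\gamma}\,e^{-h(\abs{n_1}+\abs{n_2})}\norm Y_h .
\]
Summation over $n$ gives the bound. The functions $Z^\sharp$ and $-Z^*$ solve the same equation for real $k$, so $Z\in\g_{h-\delta}$ by uniqueness. The last claim is clear from the formula for $Z_n$.
\end{proof}

\begin{proposition}\label{prop:kam}
Let $E$ be an odd constant unitary and $Y\in\g_h$ with $h\le1$ and $\norm Y_h\le c_0\gamma^2h^{10}$. Then $Ee^Y$ is conjugate to a constant unitary.
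\end{proposition}

\begin{proof}
With $Z$ from Lemma~\ref{lem:cohom},
\[
 e^{-Z(k-\Phi)}Ee^Ye^{Z(k)}=E\,e^{-(Z+Y-[Y])}e^Ye^Z .
\]
The three exponents on the right add up to $[Y]$. If $\gamma^{-1}\delta^{-5}\norm Y_h$ is below a suitable absolute constant, the right side can therefore be written as $E'e^{Y'}$ with
\[
 E'=Ee^{[Y]},\qquad Y'\in\g_{h-\delta},\qquad\norm{Y'}_{h-\delta}\le K_1\gamma^{-2}\delta^{-10}\norm Y_h^2 .
\]
Since $[Y]$ is even and skew-Hermitian, $E'$ is again an odd constant unitary.

We iterate this step with $h_0=h$, $\delta_j=2^{-j-2}h$ and $h_{j+1}=h_j-\delta_j>h/2$, and obtain $E_j$, $Y_j$ and $Z_j$. The numbers $y_j=K_1\gamma^{-2}\delta_j^{-10}\norm{Y_j}_{h_j}$ satisfy
\[
 y_0\le4^{10}K_1c_0,\qquad y_{j+1}\le2^{10}y_j^2 .
\]
If $c_0$ is small enough, induction gives $y_j\le2^{-j}y_0$, and the smallness condition holds at every step. Moreover $\norm{Z_j}_{h/2}\le K_0y_j$ and $\norm{E_{j+1}-E_j}\le y_j$. So the product $e^{Z_0}e^{Z_1}\cdots$ converges uniformly on the strip of width $h/2$, and it conjugates $Ee^Y$ to $\lim_jE_j$.
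\end{proof}

\subsection{Anderson localization for weak Diophantine fields}

\begin{proof}[Proof of Theorem~\ref{thm:main} (v)]
Condition \eqref{eq:DC} is \eqref{eq:DCgamma} with $\gamma=\abs\Phi^2$. Take $h,X,Y$ from Lemma~\ref{lem:adiabatic} with $m=25$. Below, $K$ stands for constants that depend only on $\theta_1$ and $\theta_2$. Lemma~\ref{lem:cohom} with $E=i\sigma_3$ gives a diagonal $Z\in\g_{h/2}$ with
\[
 Z(k-\Phi)-Z(k)=X(k)-[X],\qquad\norm Z_{h/2}\le K/\gamma .
\]
Although $Z$ may be large, $e^{\pm Z}$ is bounded on a thin strip. Indeed, let $\Phi$ be so small that $\gamma\le h/4$. Cauchy's estimate gives $\norm{Z(k)-Z(\operatorname{Re}k)}\le K$ for $\abs{\operatorname{Im}k}<\gamma$. Since $Z$ is diagonal and has imaginary entries for real $k$, we get $\norm{e^{\pm Z}}_\gamma\le e^K$.

Conjugation by $e^Z$ turns $i\sigma_3e^Xe^Y$ into $Ee^{\tilde Y}$, where $E=i\sigma_3e^{[X]}$ is an odd constant unitary and $\tilde Y=e^{-Z}Ye^Z\in\g_\gamma$. For small $\abs\Phi$,
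\[
 \norm{\tilde Y}_\gamma\le K\abs\Phi^{25}\le c_0\abs\Phi^{24}=c_0\gamma^2\gamma^{10}.
\]
So Proposition~\ref{prop:kam} applies on the strip of width $\gamma$. Composing all conjugations, we find a real-analytic $B:\T^2\to U(2)$ and a constant unitary $E_\infty$ with
\[
 \Ws_\Phi=B\,(FE_\infty)\,B^{-1}.
\]
By analyticity, the matrix elements of $B$ and $B^{-1}$ between $x$ and $y$ decay exponentially in $\abs{x-y}$. If $v_\pm$ is an orthonormal eigenbasis of $E_\infty$, the vectors $B(\delta_x\otimes v_\pm)$ thus form an orthonormal basis of exponentially decaying eigenfunctions. The powers $(FE_\infty)^t$ are unitary and act site by site. So the matrix elements of $B(FE_\infty)^tB^{-1}$ decay exponentially, uniformly in $t$. Lemma~\ref{lem:normal} transfers both statements to $\We$.

It remains to estimate the set of fields with $\abs\Phi\le\rho\le1$ that violate \eqref{eq:DC}. Fix $n\ne0$, say with $\abs{n_1}=\abs n$, and fix $\Phi_2$. The values $\Phi_1\in[-\rho,\rho]$ with $\norm{n\cdot\Phi}_\pi<\rho^2\abs n^{-3}$ lie in at most $2+\rho\abs n$ intervals of length $2\rho^2\abs n^{-4}$. The exceptional set therefore has area at most
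\[
 \sum_{n\ne0}4\rho^3(2+\rho\abs n)\abs n^{-4}=O(\rho^3),
\]
while the square $\abs\Phi\le\rho$ has area $4\rho^2$. So the fields satisfying \eqref{eq:DC} have density one at the origin.
\end{proof}

\end{document}
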